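\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Err}{\mathcal E}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Convergence to a shock for the dissipative CH equation]{Convergence to a traveling shock for dissipative solutions of the Camassa--Holm equation with distinct asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q53, 35B40; Secondary: 35C07, 35L67}
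\keywords{Camassa--Holm equation, dissipative solutions, nonvanishing asymptotics, long-time behavior, shock waves}

\begin{abstract}
We study the long-time behavior of dissipative solutions of the Camassa--Holm equation whose initial data tend to $a$ at $-\infty$ and to $b$ at $+\infty$. If the Rankine--Hugoniot speed $\sigma=\frac32(a+b)$ satisfies $b<\sigma<a$, then every such solution converges, locally in $H^1$ in a moving frame, to one and the same cusped traveling shock. The data are arbitrary $H^1$ perturbations of a step, with no restriction on size or on the sign of the momentum. Apart from its endpoints, this is the whole range in which a dissipative traveling wave joins $a$ to $b$. For $b/4<\sigma<a/4$ the convergence takes place in $H^1(\Real)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We prove that the dissipative solutions of the Camassa--Holm (CH) equation \cite{CH},
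\begin{equation}\label{eq:CH0}
u_t-u_{txx}+\kappa u_x+3uu_x-2u_xu_{xx}-uu_{xxx}=0,
\end{equation}
approach a single traveling wave whenever the limits $a=u_0(-\infty)$ and $b=u_0(+\infty)$ of the initial data satisfy
\begin{equation}\label{eq:lax}
b<\sigma<a,\qquad \sigma=\tfrac32(a+b)+\kappa .
\end{equation}
All that is asked of $u_0$ is that it differs from a smooth step by a function in $H^1(\Real)$. The substitution $u\mapsto u(t,x-\kappa t/2)+\kappa/2$ preserves \eqref{eq:lax} and removes $\kappa$, so we take $\kappa=0$ from now on. Then \eqref{eq:lax} says that $a>0>b$ and $\frac13<\abs b/a<3$: two streams of comparable strength run into each other.

Solutions of the CH equation may break in finite time, and the dissipative continuation discards the energy that concentrates when they do. For data in $H^1$ such solutions were constructed in \cite{XZ,BC,HR}, and their uniqueness is studied in \cite{J,Gr}. Grunert, Holden, and Raynaud \cite{GHR} extended the construction to data with distinct limits at infinity, and to the two-component system. Their solutions, with vanishing second component, are the subject of this paper.

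Work on long-time behavior has mostly concerned solutions that conserve energy. For decaying data see \cite{BKST,ET}, and for the asymptotic stability of solitary waves see \cite{Mo,CLLW}. Step-like data were treated by Minakov \cite{Mi}, using Riemann--Hilbert methods in a regime without wave breaking, and the conservative flow for a class of rough step-like data was integrated by Eckhardt and Kostenko \cite{EK}. Dissipation destroys the isospectrality behind the inverse spectral method. For the simpler Hunter--Saxton system it can be handled through explicit solution formulas \cite{GL}. Under \eqref{eq:lax}, however, energy arrives from infinity at a constant rate and wave breaking never stops.

The limiting wave $\varphi(x-\sigma t)$ is continuous and decreasing, with a single point of infinite slope, see Definition~\ref{def:phi}. It consists of halves of two cuspons, in the manner of the composite waves of Lenells \cite{Le}. Similar weakly singular shocks were found for Hamiltonian regularizations of the shallow water and Burgers equations in \cite{PPDC,GJCP}. We know of no earlier result on convergence to such a profile, even for small perturbations.

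The results are as follows. In Theorem~\ref{th:main} we show that every characteristic merges in finite time with one curve $x=s(t)$, that $\dot s(t)\to\sigma$, and that
\begin{equation}\label{eq:result}
u(t,s(t)+\dott)-\varphi\quad\text{is bounded in $H^1(\Real)$ and tends to zero in $H^1_{\rm loc}(\Real)$.}
\end{equation}
The energy lost up to time $t$ is $\frac12(a-b)^3t+o(\sqrt t)$, which is the rate of the entropy shock of $u_t+(\frac32u^2)_x=0$. By Lemma~\ref{lem:tw}, no dissipative traveling wave joins two distinct states unless $b\le\sigma\le a$. In Theorem~\ref{th:H1} we show that
\begin{equation}\label{eq:result2}
\norm{u(t,s(t)+\dott)-\varphi}_{H^1(\Real)}\to0\qquad\text{if } b/4<\sigma<a/4,
\end{equation}
so that nothing remains of the initial data except the position of the shock. One should not expect this throughout \eqref{eq:lax}. Linear waves on the state $a$ have group velocities down to $3a/4$, and they can leave the shock if $\sigma>3a/4$. We do not know whether \eqref{eq:result2} holds for all $3b/4<\sigma<3a/4$, and we do not treat the endpoints $\sigma=a$ and $\sigma=b$.

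Let us describe the proof. Put $v=\frac12(u-u_x)$ and consider, for a parameter $\eps$, the Riccati equation
\begin{equation}\label{eq:ric}
m_x=-m+\frac1\eps(v-m)^2 .
\end{equation}
Through $f_x/f=\frac12+(v-m)/\eps$ it is equivalent to the isospectral problem $-f_{xx}+\frac14f=-\frac1{2\eps}(u-u_{xx})f$. The first observation is that the inequality $m\le v$ is propagated along characteristics by the dissipative flow, and that it eventually holds on all characteristics that start far to the left (Lemma~\ref{lem:cone}). This refines the monotonicity of $u\pm u_x$ used by Brandolese \cite{Bra}. From $m$ we then build a family of functionals $\Lambda_\eps$ that obey an exact balance law in the presence of dissipation (Lemma~\ref{lem:Lambda}). The use of densities attached to a spectral parameter for rough solutions is in the spirit of \cite{KV}.

As $\eps\to0$, the functional $\Lambda_\eps$ formally becomes a combination of mass, energy, and the Casimir $\int\sqrt{u-u_{xx}}\,dx$, of the kind used for smooth solitary waves in \cite{LP}. That limit is meaningless for $H^1$ data, and for $\eps>0$ the balance law contains a term $\frac\eps4(u-\sigma)^2$ of the wrong sign. The main step, Proposition~\ref{prop:key}, absorbs this term by comparing the laws for two small values of $\eps$ and by using analyticity at $\eps=\infty$. It forces the characteristics to coalesce and the values of $m$ at the shock to converge. These values form the Weyl function of a canonical system, so that \eqref{eq:result} follows from a theorem of de Branges. Finally, \eqref{eq:result2} comes from a weighted energy estimate of the type introduced by Martel and Merle \cite{MM}, which here holds without smallness.

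\section{Eulerian setting}\label{sec:euler}

Let $H_{a,b}$ be the set of $u\in H^1_{\rm loc}(\Real)$ with $u-a\in H^1(-\infty,0)$ and $u-b\in H^1(0,\infty)$. We write the CH equation as
\begin{equation}\label{eq:CH}
u_t+uu_x+P_x=0,\qquad P=\tfrac12e^{-\abs{\dott}}*\big(u^2+\tfrac12u_x^2\big),
\end{equation}
and introduce
\begin{equation*}
v=\frac{u-u_x}2,\quad \alpha(x)=\int_{-\infty}^xe^{x'-x}v^2\,dx',\quad \beta(x)=\int_x^\infty e^{x-x'}\Big(\frac{u+u_x}2\Big)^2dx'.
\end{equation*}
An integration by parts gives
\begin{equation}\label{eq:Pab}
P=\alpha+\beta+\tfrac12u^2,\qquad P_x=\beta-\alpha .
\end{equation}
The \emph{reflection} $u(t,x)\mapsto-u(t,-x)$ preserves \eqref{eq:CH} and \eqref{eq:lax}. It replaces $(a,b,\sigma)$ by $(-b,-a,-\sigma)$ and interchanges $\alpha$ and $\beta$. Every statement about the left part of a solution therefore has a counterpart on the right.

Except in Lemma~\ref{lem:tw}~(\textit{ii}), we assume \eqref{eq:lax} with $\kappa=0$. We will use the positive constants
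\begin{equation}\label{eq:const}
\begin{gathered}
\alpha^*=-\tfrac34ab=\tfrac14a^2+\tfrac12a(a-\sigma),\qquad d^*=\tfrac12a(a-\sigma)^2,\\
\nu=\alpha^*-\tfrac14\sigma^2=\tfrac34(a-\sigma)(\sigma-b).
\end{gathered}
\end{equation}
Note that $\alpha^*$ is invariant under reflection.

\begin{definition}\label{def:phi}
The shock profile $\varphi$ is the continuous, strictly decreasing function with $\varphi(0)=\sigma$ and
\begin{equation}\label{eq:phi}
(\varphi-\sigma)\varphi'^2=\begin{cases}(\varphi-a)^2(\varphi+2a-\sigma),&x<0,\\ (\varphi-b)^2(\varphi+2b-\sigma),&x>0.\end{cases}
\end{equation}
\end{definition}

Separation of variables shows that $\varphi$ tends exponentially to $a$ and $b$, and that $\abs{\varphi-\sigma}$ is comparable to $\abs x^{2/3}$ near the origin. In particular $\varphi\in H_{a,b}$.

\begin{lemma}\label{lem:tw}
(i) The function $\varphi(x-\sigma t)$ is a weak solution of \eqref{eq:CH}.

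(ii) Let $a\ne b$ be arbitrary. If $\psi(x-ct)$ is a weak solution with $\psi\in H_{a,b}$ and $\psi'$ bounded from above, then $c=\sigma$ and $b\le\sigma\le a$.
\end{lemma}

\begin{proof}
For a traveling wave, \eqref{eq:CH} says that $P-c\psi+\frac12\psi^2$ is constant. The limits at $\pm\infty$ show that this means $c=\sigma$ and $P=\Pi:=2\alpha^*+\sigma\psi-\frac12\psi^2$. Where $\psi$ is smooth, the equation $\Pi-\Pi''=\psi^2+\frac12\psi'^2$ reads
\begin{equation}\label{eq:twode}
\psi'^2+2(\psi-\sigma)\psi''=3(\psi-a)(\psi-b).
\end{equation}
Both cubics in \eqref{eq:phi} are primitives of the right-hand side.

(\textit{i}) The function $\varphi$ satisfies \eqref{eq:twode} for $x\neq0$, and $\Pi'=-(\varphi-\sigma)\varphi'$ is continuous at the origin. Hence $\Pi=P$.

(\textit{ii}) From $P=\Pi$ we see that $\psi$ is smooth where $\psi\neq\sigma$, and there $((\psi-\sigma)\psi'^2)'=3(\psi-a)(\psi-b)\psi'$. The right-hand side has nonzero integral over $\Real$, so $\psi$ takes the value $\sigma$. Suppose $a\notin\{0,\sigma\}$, and let $x_0$ be the first point where it does. Then $(\psi-\sigma)\psi'^2\to2a(a-\sigma)^2\ne0$ as $x\uparrow x_0$. Since $\psi'$ is bounded from above, $\psi'\to-\infty$, and so $a>\sigma$ and $a>0$. Likewise $b\notin\{0,\sigma\}$ implies $b<\sigma$ and $b<0$. If $a=0$, then $\sigma=\frac32b$, and the last two inequalities contradict each other. The case $b=0$ is excluded in the same way.
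\end{proof}

For $\eps>0$, and for complex $\eps$ with $\abs\eps>2a$, let
\begin{equation}\label{eq:gamma}
\gamma=-\frac12+\sqrt{\frac14+\frac a{2\eps}},\qquad\text{so that}\qquad \eps\gamma(1+\gamma)=\frac a2 .
\end{equation}
The constant $\eps\gamma^2$ solves \eqref{eq:ric} when $u\equiv a$.

\begin{lemma}\label{lem:ric}
Let $u\in H_{a,b}$ and $\alpha\le A$.

(i) For complex $\eps$ with $\abs\eps\ge8\sqrt A$, equation \eqref{eq:ric} has exactly one solution with $\abs m\le\sqrt A$, on $\Real$ as well as on any left half-line. It is analytic in $1/\eps$, and $m=\alpha/\eps+O(\eps^{-2})$.

(ii) For $\eps>0$, the truncated equation
\begin{equation}\label{eq:trunc}
m_x=-m+\frac1\eps(v-m)_+^2
\end{equation}
has exactly one bounded solution. It is nonincreasing in $\eps$, satisfies $0\le m\le\alpha/\eps$, and tends to $\eps\gamma^2$ at $-\infty$. For all $x$,
\begin{equation}\label{eq:mL2}
\norm{m-\eps\gamma^2}_{L^2(-\infty,x)}\le C(\eps,a,A)\norm{v-\tfrac a2}_{L^2(-\infty,x)} .
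\end{equation}
\end{lemma}

\begin{proof}
(\textit{i}) The map $m\mapsto\eps^{-1}\int_{-\infty}^xe^{x'-x}(v-m)^2dx'$ sends the ball $\norm m_{L^\infty}\le\sqrt A$ into itself, with Lipschitz constant at most $4\sqrt A/\abs\eps$.

(\textit{ii}) The right-hand side of \eqref{eq:trunc} has slope at most $-1$ as a function of $m$. So the solutions with $m(-j)=0$, which lie between $0$ and $\alpha/\eps$, converge as $j\to\infty$. For the same reason a bounded subsolution on a left half-line lies below every bounded supersolution. This gives uniqueness and monotonicity in $\eps$. Subtracting the equation for the constant $\eps\gamma^2$, we get
\begin{equation*}
\abs{m(x)-\eps\gamma^2}\le\frac1\eps\int_{-\infty}^xe^{x'-x}\big(\abs{v-\tfrac a2}^2+a\abs{v-\tfrac a2}\big)\,dx'.
\end{equation*}
The contribution of the quadratic term is bounded, and its $L^1$ norm on a left half-line is at most $\eps^{-1}\norm{v-\frac a2}^2_{L^2}$ on that half-line. The remaining claims follow.
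\end{proof}

We write $m_\eps$ for the solution in (\textit{ii}) if $\eps>0$, and for the one in (\textit{i}) otherwise. For real $\eps\geq8\sqrt A$ the two agree on every left half-line on which $m_\eps\le v$.

\section{Lagrangian setting}\label{sec:lag}

\subsection{Dissipative solutions}

Let $y(t,\xi)$ denote the characteristics and $U=u\circ y$ the Lagrangian velocity, and abbreviate $q=y_\xi$. Other functions of $(t,x)$ keep their names when composed with $y$.

\begin{definition}\label{def:sol}
A dissipative solution is a function $u$ on $[0,\infty)\times\Real$, with $u(t)\in H_{a,b}$, for which there are functions $y$, $U=u\circ y$, $h$ and a measurable $\tau\colon\Real\to(0,\infty]$ with the following properties.

(i) On bounded time intervals, $y-\xi$ and $U$ are bounded in $W^{1,\infty}(\Real)$, $h$ is bounded in $L^1\cap L^\infty$, and $U-a$ and $U-b$ are bounded in $L^2(-\infty,0)$ and $L^2(0,\infty)$, respectively.

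(ii) We have $y_t=U$ and $U_t=-P_x$.

(iii) For almost every $\xi$, the functions $q$, $U_\xi$, $h$ are continuous in time. For $t<\tau(\xi)$ they satisfy $q>0$, $qh=U_\xi^2$, and
\begin{equation}\label{eq:sys}
q_t=U_\xi,\qquad U_{\xi t}=\tfrac12h+(U^2-P)q,\qquad h_t=2(U^2-P)U_\xi .
\end{equation}
For $t\ge\tau(\xi)$ we have $q=U_\xi=0$, and $h$ is constant.
\end{definition}

By \cite[Sections~3, 5, and 6]{GHR}, every $u_0\in H_{a,b}$ gives rise to such a solution, and it is a weak solution of \eqref{eq:CH}. (In that paper the left limit is normalized to zero, which in our case produces $\kappa=2a$. The details are written there for $\kappa=0$, with the remark that $\kappa$ only adds a linear term to the equation for $P$.) We use nothing but Definition~\ref{def:sol}, which is invariant under reflection.

The wave $\varphi(x-\sigma t)$ is a dissipative solution. Indeed, label the characteristics so that $q+h=1$ initially. The wave is smooth off the line $x=\sigma t$, so \eqref{eq:sys} holds there. Each characteristic reaches this line at a finite time $\tau$ and then follows it, and $q$ is proportional to $U-\sigma$ along the way.

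We call the label $\xi$ \emph{alive} at time $t$ if $t<\tau(\xi)$. As long as it is alive, $z=U_\xi/q=u_x\circ y$ and $v=\frac12(U-z)$ satisfy
\begin{equation}\label{eq:zv}
z_t=-\tfrac12z^2+U^2-P,\qquad v_t=\alpha-Uv+v^2 .
\end{equation}
The function $Z=z-\int_{t'}^t\abs{U^2-P}\,ds$ obeys $Z_t\le-\frac12Z^2$ when it is positive. Hence
\begin{equation}\label{eq:ol}
z(t,\xi)\le\frac2{t-t'}+\int_{t'}^t\abs{U^2-P}(s,\xi)\,ds,\qquad 0\le t'<t<\tau(\xi).
\end{equation}
In particular, Lemma~\ref{lem:tw}~(\textit{ii}) applies to all dissipative traveling waves.

Put $V=vq=\frac12(Uq-U_\xi)$ and $H=v^2q=\frac14(U^2q-2UU_\xi+h)$ for alive labels, and $V=H=0$ otherwise. At time $\tau(\xi)$ the function $H$ drops by $\frac14h(\tau(\xi),\xi)$. We record these drops in the measure $\D$ on $(0,\infty)\times\Real$ given by
\begin{equation*}
\int\psi\,d\D=\frac14\int_{\{\tau<\infty\}}\psi(\tau(\xi),\xi)\,h(\tau(\xi),\xi)\,d\xi .
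\end{equation*}
Thus $4\D((0,t]\times\Real)<\infty$ is the amount of the energy $\int(u^2+u_x^2)\,dx$ lost up to time $t$. We have $\alpha_\xi=H-\alpha q$, and \eqref{eq:Pab} and \eqref{eq:sys} give
\begin{equation}\label{eq:laws}
\begin{aligned}
U_t&=\alpha-\beta,& q_t&=Uq-2V=U_\xi,\\
V_t&=\alpha q-H=-\alpha_\xi,\qquad& H_t+\D&=2\alpha V-UH=-(U\alpha)_\xi .
\end{aligned}
\end{equation}
From now on we fix a dissipative solution.

\subsection{Bounds that are uniform in time}

The following computation expresses the Lax pair in the presence of dissipation.

\begin{lemma}\label{lem:n}
Let $\eps\neq0$, and let $n$ be a bounded solution of
\begin{equation}\label{eq:n}
n_t=\alpha-(\eps+U)n+n^2
\end{equation}
for times in $[t,t']$ and labels in an interval, with $n(t,\dott)$ Lipschitz. Put
\begin{equation*}
\Delta=n_\xi+nq-\frac1\eps(H-2nV+n^2q).
\end{equation*}
If $\Delta(t,\dott)=0$, then $\Delta(t',\xi)=0$ unless $t<\tau(\xi)\le t'$, in which case
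\begin{equation}\label{eq:Delta}
\Delta(t',\xi)=\frac{h(\tau(\xi),\xi)}{4\eps}\exp\int_{\tau(\xi)}^{t'}(2n-\eps-U)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha$ and $U$ are Lipschitz in $\xi$, so is $n$, and
\begin{equation*}
n_{\xi t}=H-\alpha q-(Uq-2V)n+(2n-\eps-U)n_\xi .
\end{equation*}
By \eqref{eq:laws} and \eqref{eq:n}, the function $-nq+\eps^{-1}(H-2nV+n^2q)$ satisfies the same linear equation as $n_\xi$ for $t\ne\tau(\xi)$. So $\Delta_t=(2n-\eps-U)\Delta$, apart from the jump $h/(4\eps)$ at $\tau(\xi)$.
\end{proof}

The proof of the next lemma shows that the spectral gap around zero cannot close. For conservative solutions this gap was used as an almost conserved quantity in \cite{EK}.

\begin{lemma}\label{lem:unif}
There is a constant $C$ such that $\norm{u(t)}_{H^1(x,x+1)}\le C$ for all $t$ and $x$. Moreover $u_x\le C$ for $t\ge1$, and for all $t$ and $\xi$,
\begin{equation}\label{eq:unitmass}
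\int_{(t,t+1]\times(-\infty,\xi)}e^{(y(s,\eta)-y(s,\xi))/2}\,d\D(s,\eta)\le C .
\end{equation}
\end{lemma}

\begin{proof}
Take $\eps>0$ so large that Lemma~\ref{lem:ric}~(\textit{i}) applies to $u_0$, and solve \eqref{eq:n} with that solution as initial value. As long as $n$ is bounded we have $\Delta\ge0$. Since $(v-n)^2\ge\frac12n^2-v^2$, this implies
\begin{equation*}
n_\xi\ge\frac{n^2q}{4\eps}-\eps q-\frac H\eps .
\end{equation*}
Fix $T$. Let $B$ bound the integral of $\eps q+H/\eps$, for $t\le T$, over all label intervals on which $y$ increases by one. If $n(t,\xi')>B+8\eps$, then $n\ge Z:=8\eps+\int_{\xi'}^\xi n^2q/(4\eps)$ on such an interval starting at $\xi'$. So $1/Z$ decreases there from $1/(8\eps)$ by at least $1/(4\eps)$, which is absurd. Arguing to the left of $\xi'$ excludes $n<-B-8\eps$. Hence $n$ exists for all times.

Let $f\in C_c^\infty(\Real)$. Expanding $\eps\big(f'-(\frac12+\frac{v-n}\eps)f\big)^2\ge0$ gives
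\begin{equation*}
\eps\big(f'-\tfrac12f\big)^2+v(f^2-2ff')\ge n(f^2-2ff')-\frac1\eps(v-n)^2f^2 .
\end{equation*}
The integral of the right-hand side with respect to $q\,d\xi$ is $\int f^2(y)\Delta\,d\xi\ge0$. With $\mathfrak b(f,g)=\int(ufg+u_x(fg)_x)\,dx$ we obtain $\mathfrak b(f,f)\ge-2\eps\norm f_{H^1}^2$. Reflection gives a corresponding upper bound, and by polarization and density $\abs{\mathfrak b(f,g)}\le C\norm f_{H^1}\norm g_{H^1}$, with $C$ independent of $t$. Choose $f=e^{-\abs{x-x_0}/2}$ and $g=fu$, and put $I=\int f^2(u^2+u_x^2)\,dx$. Then $\frac12I\le\mathfrak b(f,g)\le C\sqrt I$, which is the first claim.

The second claim now follows from \eqref{eq:ol}. For the third, the function $\int_{-\infty}^\xi e^{(y(t,\eta)-y(t,\xi))/2}H\,d\eta$ is bounded. By \eqref{eq:laws} its time derivative is a bounded function minus the measure in \eqref{eq:unitmass}.
\end{proof}

We fix $A$ with $u^2+\alpha+\beta\le A$ for all $(t,x)$. We also fix $R>\max\{8\sqrt A,4a,a-\sigma\}$ so large that, for all $t$, all $\eta<\xi$, and all functions $n$ with $\abs n\le2\sqrt A$,
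\begin{equation}\label{eq:kernel}
\Big|\exp\Big(-\int_\eta^\xi\big(q+\tfrac2\eps(V-nq)\big)\,d\xi'\Big)\Big|\le Ce^{(y(t,\eta)-y(t,\xi))/2}
\end{equation}
when $\abs\eps\ge R$. The same bound holds, with $C=1$, if $\eps>0$ and $n\le v$.

\subsection{An invariant region}

Given $\eps_1>0$, we call $\eps$ \emph{admissible} if it is real with $\eps\ge\eps_1$, or complex with $\abs\eps\ge R$.

\begin{lemma}\label{lem:cone}
For every $\eps_1>0$ there are $t_0\ge1$ and $\xi_0\in\Real$ such that the following holds for $t\ge t_0$.

(i) For real $\eps\ge\eps_1$ we have $0\le m_\eps\le v$ almost everywhere on $(-\infty,y(t,\xi_0))$.

(ii) For admissible $\eps$ and $\xi\le\xi_0$, the function $m=m_\eps(\dott,\xi)$ is right continuous and locally of bounded variation, and
\begin{equation}\label{eq:mt}
m_t=\alpha-(\eps+U)m+m^2-\frac{d_\eps}\eps .
\end{equation}
Here $d_\eps=d_\eps(dt,\xi)$ is the measure
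\begin{equation}\label{eq:d}
d_\eps=\int_{\eta<\xi}e^{-\Phi_\eps(t,\eta,\xi)}\,\D(dt,d\eta),\qquad \Phi_\eps=\int_\eta^\xi\Big(q+\frac2\eps(V-\hat mq)\Big)d\xi',
\end{equation}
and $\hat m(t)=\frac12(m(t-)+m(t))$.
\end{lemma}

\begin{proof}
(\textit{i}) By monotonicity it suffices to treat $\eps=\eps_1$. Choose $t_0\geq1$ with $1/t_0<\eps\gamma$. As $\xi\to-\infty$ we have $U(t_0,\xi)\to a$ and $\int_0^{t_0}\abs{U^2-P}\,ds\to0$. So \eqref{eq:ol} gives $v(t_0,\xi)\ge\frac a2-\frac1{t_0}-o(1)$, while $m(t_0,\xi)\to\frac a2-\eps\gamma$. This proves the claim at time $t_0$ for a suitable $\xi_0$.

Suppose the claim holds at time $t$, and solve \eqref{eq:n} for $\xi\le\xi_0$ with $n(t)=m(t)$. Since $0\le m(t)\le A/\eps$, the solution exists and is bounded on a time interval whose length does not depend on $t$. It is nonnegative because $\alpha\ge0$. For alive labels \eqref{eq:zv} gives
\begin{equation*}
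(v-n)_t=(v+n-U)(v-n)+\eps n,
\end{equation*}
so $n\le v$ on this interval. By Lemma~\ref{lem:n} we have $\Delta\geq0$, and thus $n(t')$ is a supersolution of \eqref{eq:trunc}, written in the variable $\xi$. Consequently $e^y(m-n)_+$ is nonincreasing in $\xi$. It vanishes at $-\infty$, and so $m(t')\le n(t')\le v(t')$. Iteration proves (\textit{i}).

(\textit{ii}) Let $t'>t\geq t_0$ be close to $t$, and define $n$ as above. The difference $n-m$ at time $t'$ is a bounded solution of a linear equation in $\xi$ with source $\Delta$. By \eqref{eq:kernel},
\begin{equation}\label{eq:step}
m(t',\xi)=n(t',\xi)-\int_{-\infty}^\xi\exp\Big(-\int_\eta^\xi\Big(q+\frac{2V-(n+m)q}\eps\Big)(t')\,d\xi'\Big)\Delta(t',\eta)\,d\eta .
\end{equation}
With \eqref{eq:Delta} this bounds $\sup_{\xi\le\xi_0}\abs{m(t')-m(t)}$ by a multiple of $t'-t+\D((t,t']\times\Real)$, which gives the stated regularity. Now sum \eqref{eq:step} over a partition of a time interval and let the mesh tend to zero. For fixed $\eta$, on the subinterval $(t,t']$ that contains $\tau=\tau(\eta)$, we have $n(t')\to m(\tau-)$ and $m(t')\to m(\tau)$ uniformly. Dominated convergence yields \eqref{eq:mt}.
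\end{proof}

By \eqref{eq:unitmass} and \eqref{eq:kernel}, for all admissible $\eps$,
\begin{equation}\label{eq:dunit}
\abs{d_\eps}((t,t+1])\le C,\qquad t\geq t_0 .
\end{equation}

\section{Relaxation along characteristics}\label{sec:relax}

Let $0<\eps_1\le\min\{1,\frac12(a-\sigma)\}$. Choose $t_0$ and $\xi_1<\xi_2$ such that Lemma~\ref{lem:cone} holds to the left of $\xi_1$ and its reflection holds to the right of $\xi_2$. The interval $[\xi_1,\xi_2]$ may be taken as large as we like. Let $T>t_0$.

The dependence of constants matters in this section. Constants $c$ and $C$ depend only on the solution. Constants $C_\eps$ depend in addition on $\eps$, locally uniformly, but not on $\eps_1$. Constants $C_*$ may depend on $\eps_1$, $t_0$, $\xi_1$, and $\xi_2$. None of them depends on $T$.

We write $\norm{\dott}$ for the norm in $L^2(t_0,T)$. For a measure $\lambda$ on $(t_0,T]$, extended by zero, $\norm\lambda_{-1}$ is its norm in $H^{-1}(\Real)$. Since $\norm\lambda_{-1}^2=\frac12\iint e^{-\abs{t-s}}d\lambda\,d\bar\lambda$, we have
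\begin{equation}\label{eq:Hm1}
\norm\lambda_{-1}^2\le C\abs\lambda(\Real)\sup_t\abs\lambda((t,t+1]),\qquad\text{and}\qquad \norm{f_t}_{-1}\le\norm f+2\sup\abs f
\end{equation}
for functions $f$ of bounded variation.

\subsection{Balance laws}

For admissible $\eps$ put
\begin{equation*}
k=a-\sigma-\eps,\qquad m^*_\eps=\tfrac a2+k\gamma,\qquad p_\eps^*=m_\eps^*-\tfrac12(\eps+\sigma)=k(\gamma+\tfrac12).
\end{equation*}
From \eqref{eq:const} and \eqref{eq:gamma} one finds $m^*_\eps=\alpha^*/\eps+O(\eps^{-2})$ as $\eps\to\infty$, and
\begin{equation}\label{eq:steady}
\alpha^*-(\eps+\sigma)m_\eps^*+(m_\eps^*)^2=\frac{d^*}\eps .
\end{equation}
A tilde denotes the deviation from these values:
\begin{gather*}
\tilde U=U-\sigma,\quad\tilde\alpha=\alpha-\alpha^*,\quad\tilde\beta=\beta-\alpha^*,\\
\tilde m_\eps=m_\eps-m^*_\eps,\quad \tilde p_\eps=\tilde m_\eps-\tfrac12\tilde U,\quad \tilde d_\eps=d_\eps-d^*dt .
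\end{gather*}
A subscript $1$ or $2$ on $U$, $\alpha$, $\beta$ means evaluation at $\xi_1$ or $\xi_2$. Functions of time without such a subscript are evaluated at $\xi_1$.

\begin{definition}
For real $\eps\ge\eps_1$ let $g=(v-m_\eps)/\eps$, and define
\begin{equation*}
E=\int_{-\infty}^{y(t,\xi_1)}\Big(v-\frac a2\Big)^2dx,\quad K_\eps=\eps\int_{-\infty}^{y(t,\xi_1)}(g-\gamma)^2dx,\quad \Lambda_\eps=E+kK_\eps-(a-\sigma)m_\eps .
\end{equation*}
Furthermore, let $J=\int_{t_0}^T\tilde U\tilde\alpha\,dt$ and $I_\eps=\int_{(t_0,T]\times(-\infty,\xi_1)}W_\eps\,d\D$, where
\begin{equation*}
W_\eps(t,\eta)=1-e^{-\Phi_\eps(t,\eta,\xi_1)}+\frac{k(1+2\gamma)}\eps\int_\eta^{\xi_1}e^{-\Phi_\eps(t,\eta,\xi)}q(t,\xi)\,d\xi .
\end{equation*}
\end{definition}

By Lemma~\ref{lem:ric}~(\textit{ii}), and since $k>0$ for $\eps=\eps_1$,
\begin{equation}\label{eq:Lbounds}
\abs{\Lambda_\eps}\le C_\eps(E+1),\qquad \Lambda_{\eps_1}\ge E-C_* .
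\end{equation}

\begin{lemma}\label{lem:Lambda}
For real $\eps\ge\eps_1$,
\begin{equation}\label{eq:Lambda}
\Lambda_\eps(T)-\Lambda_\eps(t_0)+I_\eps+J+\eps\norm{\tilde p_\eps}^2=\frac\eps4\norm{\tilde U}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G=gq=(V-mq)/\eps$. Equations \eqref{eq:ric}, \eqref{eq:laws}, and \eqref{eq:mt} give $G_t=-m_\xi+\eps^{-2}q\,d_\eps$. The densities of $E$ and $K_\eps$ can be written as
\begin{equation*}
(v-\tfrac a2)^2q=H-aV+\tfrac14a^2q,\qquad \eps(g-\gamma)^2q=m_\xi+V-\eps(1+2\gamma)G+\eps\gamma^2q .
\end{equation*}
Integrate their time derivatives over $(\xi',\xi_1)$ and let $\xi'\to-\infty$. Since $(U,\alpha,m)$ tends boundedly to $(a,\frac14a^2,\eps\gamma^2)$ there, we obtain, as measures in time,
\begin{align}
\dot E&=-(U-a)(\alpha-\tfrac14a^2)-\D(dt\times(-\infty,\xi_1)),\label{eq:Edot}\\
\dot K_\eps-\dot m&=-(\alpha-\tfrac14a^2)+\eps(1+2\gamma)(m-\eps\gamma^2)+\eps\gamma^2(U-a)\label{eq:Kdot}\\
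&\quad-\frac{1+2\gamma}\eps\int_{-\infty}^{\xi_1}q\,d_\eps(dt,\xi)\,d\xi .\notag
\end{align}
Now $\Lambda_\eps=E+k(K_\eps-m)-\eps m$. In the corresponding combination of \eqref{eq:Edot}, \eqref{eq:Kdot}, and \eqref{eq:mt}, the terms containing $\D$ add up to $-I_\eps$. The other terms form a polynomial in $(U,\alpha,m)$ with quadratic part $-U\alpha+\eps Um-\eps m^2$. At the point $(\sigma,\alpha^*,m^*_\eps)$ its three partial derivatives are
\begin{equation*}
-\tfrac12a(a-\sigma)+k\eps\gamma^2+\eps m_\eps^*,\qquad a-\sigma-k-\eps,\qquad \eps\big(k(1+2\gamma)+\eps+\sigma-2m_\eps^*\big),
\end{equation*}
and they all vanish. So does its value. Indeed, the three equations contribute $d^*$, $0$, and $-d^*$, by $m^*_\eps-\eps\gamma^2=(a-\sigma)\gamma$ and \eqref{eq:steady}. The polynomial therefore equals
\begin{equation*}
-\tilde U\tilde\alpha+\eps\tilde U\tilde m_\eps-\eps\tilde m_\eps^2=-\tilde U\tilde\alpha-\eps\tilde p_\eps^2+\tfrac\eps4\tilde U^2 .\qedhere
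\end{equation*}
\end{proof}

The weight $W_{\eps_1}$ controls all the others, uniformly as $\eps_1\to0$.

\begin{lemma}\label{lem:W}
Write $\Phi_\eps=\Phi_\eps(t,\eta,\xi_1)$. Then $0\le1-e^{-\Phi_{\eps_1}}\le W_{\eps_1}$. Moreover $\abs{1-e^{-\Phi_\eps}}\le C_\eps W_{\eps_1}$ for admissible $\eps$, and $\abs{W_\eps}\le C_\eps W_{\eps_1}$ for real $\eps\ge\eps_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}~(\textit{i}) we have $V\ge0$, and for real $\eps\geq\eps_1$ the integrand of $\Phi_\eps$ is at least $q$. This gives the first claim. Put $\ell=\int_\eta^{\xi_1}q\,d\xi$ and $\omega=\min\{1,\ell+\int_\eta^{\xi_1}V\,d\xi\}$. By \eqref{eq:kernel} and \eqref{eq:d}, both $\abs{1-e^{-\Phi_\eps}}$ and $\abs{W_\eps}$ are at most $C_\eps\omega$. It remains to show that $\omega\le CW_{\eps_1}$. This is clear if $\Phi_{\eps_1}\ge1$. Otherwise $W_{\eps_1}\ge c(\Phi_{\eps_1}+\ell/\eps_1)$, while $\hat m\le A/\eps_1$ gives $\int_\eta^{\xi_1}V\,d\xi\le\Phi_{\eps_1}+A\ell/\eps_1$.
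\end{proof}

Between $\xi_1$ and $\xi_2$ we have no sign information, and we use the energy alone. By \eqref{eq:laws}, $(H-\sigma V+\alpha^*q)_t=-(\tilde U\tilde\alpha)_\xi-\D$. Hence the nonnegative function
\begin{equation*}
M=\int_{y(t,\xi_1)}^{y(t,\xi_2)}\Big(\big(v-\tfrac\sigma2\big)^2+\nu\Big)dx+\frac12\tilde U_2^2
\end{equation*}
satisfies
\begin{equation}\label{eq:M}
M(T)-M(t_0)+D=J+J',
\end{equation}
where $D=\D((t_0,T]\times(\xi_1,\xi_2))$, and $J'=-\int_{t_0}^T\tilde U_2\tilde\beta_2\,dt$ is the reflection of $J$.

\subsection{The main estimate}

Let
\begin{equation*}
N=\sum_{j=1}^2\big(\norm{\tilde U_j}^2+\norm{\tilde\alpha_j}^2+\norm{\tilde\beta_j}^2\big).
\end{equation*}

\begin{proposition}\label{prop:key}
For every $\theta>0$ one can choose $\eps_1$ such that, for all $t_0$, $\xi_1$, $\xi_2$ as above and all $T>t_0$,
\begin{equation}\label{eq:key}
\norm{\tilde U_1}^2+\norm{\tilde\alpha_1}^2+\norm{\tilde U_2}^2+\norm{\tilde\beta_2}^2+D\le\theta N+C_* .
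\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The smallest parameter.} Add \eqref{eq:Lambda} for $\eps=\eps_1$, its reflection, and \eqref{eq:M}. The terms $J$ and $J'$ cancel, and every remaining term on the left is bounded below by $-C_*$. With $\Err=\eps_1N+C_*$ for a suitable $C_*\ge1$, we conclude that
\begin{equation}\label{eq:step1}
E(t_0)+E(T)+\abs{\Lambda_{\eps_1}(T)}+I_{\eps_1}+\eps_1\norm{\tilde p_{\eps_1}}^2+D\le C\Err .
\end{equation}
Going back to \eqref{eq:Lambda}, we also get $\abs J\le C\Err$. Now \eqref{eq:Lambda} for general real $\eps\ge\eps_1$, together with \eqref{eq:Lbounds} and Lemma~\ref{lem:W}, gives
\begin{equation}\label{eq:twosided}
\big|\,\norm{\tilde p_\eps}^2-\tfrac14\norm{\tilde U}^2\big|\le C_\eps\Err,\qquad\text{and hence}\qquad\norm{\tilde m_\eps}^2\le\norm{\tilde U}^2+C_\eps\Err .
\end{equation}

\emph{Step 2: The rate of dissipation.} From \eqref{eq:mt}, \eqref{eq:steady}, and $U_t=\tilde\alpha-\tilde\beta$ we find
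\begin{equation}\label{eq:p}
\partial_t\tilde p_\eps=(2p_\eps^*+\tilde p_\eps)\tilde p_\eps+f_\eps-\frac{\tilde d_\eps}\eps,\qquad f_\eps=\frac{\tilde\alpha+\tilde\beta}2-\frac{(2\eps+U+\sigma)\tilde U}4 .
\end{equation}
For $0<\eps\le1$ we have $\norm{f_\eps}^2\le CN$, $\eps(p^*_\eps)^2\le C$, and $\eps\abs{\tilde p_\eps}\le C$. Multiply \eqref{eq:mt} for $\eps=\eps_1$ by $\eps_1$, and use \eqref{eq:dunit} and $\eps_1m_{\eps_1}\le A$. This shows that the integral of $\eps_1m_{\eps_1}^2$ over a unit time interval is at most $C$, and the same follows for $\eps_1\tilde p_{\eps_1}^2$. Solving \eqref{eq:p} for $\tilde d_{\eps_1}$ and applying \eqref{eq:Hm1}, we obtain
\begin{equation*}
\norm{\tilde d_{\eps_1}}_{-1}^2\le C\big(1+\eps_1\norm{\tilde p_{\eps_1}}^2+\eps_1^2N\big)\le C\Err .
\end{equation*}
By Lemma~\ref{lem:W}, the total variation of $d_\eps-d_{\eps_1}$ on $(t_0,T]$ is at most $C_\eps I_{\eps_1}$. Thus \eqref{eq:dunit} and \eqref{eq:Hm1} give
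\begin{equation}\label{eq:dest}
\norm{\tilde d_\eps}_{-1}^2\le C_\eps\Err\qquad\text{for all admissible }\eps .
\end{equation}

\emph{Step 3: The velocity.} Let $\eps\ge\eps_1$ be small. Then $p_\eps^*\ge c\eps^{-1/2}$. Since $0\le m_\eps\le A/\eps$, the coefficient
\begin{equation*}
\lambda=2p^*_\eps+\tilde p_\eps=p_\eps^*+m_\eps-\tfrac12(\eps+U)
\end{equation*}
in \eqref{eq:p} satisfies $c\eps^{-1/2}\le\lambda\le C_\eps$. Put $r(t)=\eps^{-1}\int_{(t_0,t]}e^{s-t}\,\tilde d_\eps(ds)$. Then $\abs r\le C_\eps$ by \eqref{eq:dunit}, and $\norm r\le\eps^{-1}\norm{\tilde d_\eps}_{-1}$. The function $Z=\tilde p_\eps+r$ is absolutely continuous and bounded by $C_\eps$, and
\begin{equation*}
Z_t=\lambda Z-(\lambda+1)r+f_\eps .
\end{equation*}
Multiplying by $Z$ and integrating, we get $c\eps^{-1/2}\norm Z^2\le C_\eps+\norm Z(\norm{f_\eps}+C_\eps\norm r)$. Therefore $\norm{\tilde p_\eps}^2\le C\eps N+C_\eps\Err$, and by \eqref{eq:twosided},
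\begin{equation}\label{eq:Uest}
\norm{\tilde U}^2\le C\eps N+C_\eps\Err .
\end{equation}

\emph{Step 4: The pressure.} We claim that
\begin{equation}\label{eq:aest}
\norm{\tilde\alpha}^2\le CX,\qquad X=\norm{\tilde U}^2+\Err .
\end{equation}
Subtracting \eqref{eq:steady} from \eqref{eq:mt} gives
\begin{equation}\label{eq:mtilde}
\partial_t\tilde m_\eps=\tilde\alpha+(2m^*_\eps-\eps-\sigma)\tilde m_\eps+\tilde m_\eps^2-m_\eps\tilde U-\frac{\tilde d_\eps}\eps .
\end{equation}
For $\eps=R$ this, together with \eqref{eq:twosided} and \eqref{eq:dest}, shows that $\norm{\tilde\alpha}^2_{-1}\le CX$. So only high frequencies remain to be estimated.

As a function of $\zeta=1/\eps$, $\tilde m_\eps(t)$ is analytic near the disc $\abs\zeta\le1/R$, and bounded on it by a constant $B$ that depends only on the solution. Choose $0<r_2<r_1<1/R$ such that, in the disc slit along $\Sigma=[r_2,1/R]$, the harmonic measure $\varpi_\zeta(\Sigma)$ is at least $\frac12$ whenever $\abs\zeta=r_1$. (Take first $r_2=0$ and $r_1$ small, and then $r_2$ small. For $\zeta\in\Sigma$ let $\varpi_\zeta$ be the point mass.) Since $\log\abs{\tilde m/B}$ is subharmonic and nonpositive, Jensen's inequality gives
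\begin{equation*}
\abs{\tilde m_{1/\zeta}(t)}^4\le2B^2\int_\Sigma\abs{\tilde m_{1/\zeta'}(t)}^2\,\varpi_\zeta(d\zeta'),\qquad\abs\zeta=r_1 .
\end{equation*}
We integrate in time and use \eqref{eq:twosided} for $R\le\eps\le1/r_2$. This yields
\begin{equation}\label{eq:quad}
\norm{\tilde m_{1/\zeta}^2}^2\le CX,\qquad\abs\zeta=r_1 .
\end{equation}

Let $F(t,\zeta)=\tilde m_{1/\zeta}(t)/\zeta$. It is analytic in $\zeta$, with $F(t,0)=\tilde\alpha(t)$. Equation \eqref{eq:mtilde} becomes
\begin{gather*}
F_t+LF=\frac{\tilde m_{1/\zeta}^2-m_{1/\zeta}\tilde U}\zeta-\tilde d_{1/\zeta},\\
(LF)(\zeta)=\frac{F(\zeta)-F(0)}\zeta+(\sigma-2m^*_{1/\zeta})F(\zeta).
\end{gather*}
The operator $L$ does not depend on time, and it is bounded on the Hardy space $\mathcal H$ of the disc $\abs\zeta<r_1$, normed by the quadratic mean over the boundary. Extend $F$ by zero outside $(t_0,T)$. This adds two bounded point masses to the right-hand side. By \eqref{eq:dest} and \eqref{eq:quad}, the resulting right-hand side $S$ satisfies $\norm{S(\dott,\zeta)}^2_{H^{-1}(\Real)}\le CX$ for $\abs\zeta=r_1$. Let $\mathcal F$ be the Fourier transform in time. For $\abs\omega\ge\Omega=2\norm L_{\mathcal H\to\mathcal H}+1$ we have
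\begin{equation*}
\abs{\mathcal F\tilde\alpha(\omega)}\le\norm{\mathcal FF(\omega)}_{\mathcal H}=\norm{(i\omega+L)^{-1}\mathcal FS(\omega)}_{\mathcal H}\le\frac2{\abs\omega}\norm{\mathcal FS(\omega)}_{\mathcal H}.
\end{equation*}
So $\int_{\abs\omega\ge\Omega}\abs{\mathcal F\tilde\alpha}^2d\omega\le CX$, and \eqref{eq:aest} follows.

By \eqref{eq:step1}, \eqref{eq:Uest}, \eqref{eq:aest}, and their reflections, the left-hand side of \eqref{eq:key} is at most $(C\eps+C_\eps\eps_1)N+C_\eps C_*$. We choose first $\eps$ and then $\eps_1\le\eps$.
\end{proof}

\subsection{Coalescence of characteristics}

The terms $\tilde\beta_1$ and $\tilde\alpha_2$ are missing from the left-hand side of \eqref{eq:key}. We recover them by showing that the two characteristics meet.

\begin{theorem}\label{th:merge}
Any two characteristics coincide after a finite time.
\end{theorem}

\begin{proof}
Put $\mathcal V=\frac12(U^2-P)=\frac14U^2-\frac12(\alpha+\beta)$. Fix $l>0$ and $\chi\in C_c^\infty(0,l)$ with $\int\chi^2=1$ and $\int\chi'^2\le\nu/4$. Consider the windows $(t_j,t_{j+1}]$, where $t_j=t_0+jl$, and let $\chi_j=\chi(\dott-t_j)$. If a label is alive at time $t_{j+1}$, then \eqref{eq:zv} gives
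\begin{equation}\label{eq:sturm}
\int(\chi_j'^2+\mathcal V\chi_j^2)\,dt=\int(\chi_j'-\tfrac12z\chi_j)^2dt\ge0 .
\end{equation}
At the label $\xi_1$ we have $\mathcal V+\nu=\frac14(U+\sigma)\tilde U-\tilde\alpha+\frac12\tilde U_t$. So there is $c_1>0$ such that
\begin{equation}\label{eq:good}
\int_{t_j}^{t_{j+1}}(\tilde U_1^2+\tilde\alpha_1^2)\,dt\le c_1
\end{equation}
implies $\int\mathcal V(t,\xi_1)\chi_j^2\,dt\le-\frac34\nu$. By Lemma~\ref{lem:unif}, $\frac12(u^2-P)$ is uniformly continuous in $x$, uniformly in time, and the distance between two characteristics grows at most by a factor $e^{Cl}$ during a window. Hence there is $\delta>0$ such that, under \eqref{eq:good}, the inequality \eqref{eq:sturm} fails for all labels with $0\le y(t_j,\xi)-y(t_j,\xi_1)\le\delta$. Almost none of these labels is alive at time $t_{j+1}$.

Suppose that $y(t,\xi_1)<y(t,\xi_2)$ for all $t$, and consider a window that satisfies \eqref{eq:good}. Then $y(t_j,\xi_2)-y(t_j,\xi_1)>\delta$, so the labels in $(\xi_1,\xi_2)$ that break during the window satisfy $\int q(t_j,\xi)\,d\xi\ge\delta$. For each of them, $(q,V,H)$ solves the linear system \eqref{eq:laws}, whose coefficients are uniformly bounded, and ends at $(0,0,\frac14h(\tau(\xi),\xi))$. Thus $h(\tau(\xi),\xi)\ge c\,q(t_j,\xi)$, and the window contributes at least $c\delta$ to $D$.

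Every window therefore contributes at least $\min\{c_1,c\delta\}$ to the left-hand side of \eqref{eq:key}. This number and $l$ do not depend on $\theta$, while $N\le C(T-t_0)$. For small $\theta$ we reach a contradiction as $T\to\infty$. So the two characteristics meet, and by Definition~\ref{def:sol}~(\textit{iii}) they stay together. The theorem follows because $[\xi_1,\xi_2]$ can be arbitrarily large.
\end{proof}

We define the \emph{shock curve} by $s(t)=y(t,0)$.

\begin{lemma}\label{lem:limits}
Along $x=s(t)$, the functions $u-\sigma$, $\alpha-\alpha^*$, and $\beta-\alpha^*$ belong to $L^2(0,\infty)$. As $t\to\infty$,
\begin{equation*}
u(t,s(t))\to\sigma,\qquad m_\eps(t,s(t))\to m^*_\eps\quad\text{for real }\eps\ge a-\sigma,
\end{equation*}
and $\norm{u(t)-a}_{H^1(-\infty,s(t))}$ has a finite limit.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:key} with $\theta=\frac14$. For large $t$ we have $y(t,\xi_1)=y(t,\xi_2)=s(t)$. Up to a constant, $N$ is thus at most twice the left-hand side of \eqref{eq:key}. Hence $N$, and with it $\Err$, is bounded independently of $T$. This is the first claim, and \eqref{eq:twosided} gives $\tilde m_\eps\in L^2(t_0,\infty)$. The derivatives of $\tilde U$ and $\tilde m_\eps$ are bounded from above, by \eqref{eq:laws} and \eqref{eq:mt}, and a square integrable function with this property tends to zero.

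Finally take $\eps=a-\sigma$, so that $k=0$ and $\Lambda_\eps=E-\eps m_\eps$. All other terms in \eqref{eq:Lambda} converge as $T\to\infty$, and therefore so does $E(T)$. It remains to note that $\norm{u-a}^2_{H^1(-\infty,s)}=4E+(U-a)^2$.
\end{proof}

\section{From Lagrangian to Eulerian convergence}\label{sec:conv}

To recover $u$ from the values of $m_\eps$ at one point we use canonical systems, which are closely related to the strings employed for the CH equation in \cite{EK}. Let $\mathsf H$ be a locally integrable function on $[0,\infty)$ with values in the real nonnegative $2\times2$ matrices, such that $\tr\mathsf H>0$ and $\int_0^\infty\tr\mathsf H=\infty$. For $\operatorname{Im}\zeta>0$ the system
\begin{equation*}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}Y'=-\zeta\,\mathsf HY
\end{equation*}
has, up to a factor, exactly one solution with $\int_0^\infty Y^*\mathsf HY<\infty$. The Weyl function $Y_1(0)/Y_2(0)$ is a generalized Herglotz function of $\zeta$, and it is not affected by reparametrization. We need the following form of de Branges' theorem, see \cite{dB} and \cite[Chapter~5]{Re}: \emph{the map that sends $\mathsf H$ with $\tr\mathsf H=1$ to its Weyl function is a homeomorphism onto the generalized Herglotz functions, for weak-star convergence of $\mathsf H$ and locally uniform convergence of Weyl functions.}

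\begin{lemma}\label{lem:inverse}
Let $u_j$, $j\in\mathbb N\cup\{\infty\}$, be functions in $H_{a,b}$ with $\alpha_j\le A$, and let $m_{\eps,j}$ be the solutions in Lemma~\ref{lem:ric}~(i). Assume that $u_j(0)\to u_\infty(0)$ and that $m_{\eps,j}(0)\to m_{\eps,\infty}(0)$ for all large real $\eps$. Then $u_j\to u_\infty$ in $H^1(-r,0)$ for every $r>0$.
\end{lemma}

\begin{proof}
With $v_j$ evaluated at $x=-r$, put
\begin{equation*}
\mathsf H_j(r)=\begin{pmatrix}e^r&-v_j\\-v_j&e^{-r}v_j^2\end{pmatrix},\qquad \mathsf M_j(r)=\int_0^r\mathsf H_j,\qquad T_j=\tr\mathsf M_j .
\end{equation*}
Let $\zeta=1/\eps$ be small and $m=m_{\eps,j}(-r)$. By \eqref{eq:ric}, the functions $Y_2=\exp(-\zeta\int_0^r(v_j-m))$ and $Y_1=e^{-r}mY_2$ solve the canonical system, and $Y^*\mathsf H_jY=e^{-r}\abs{v_j-m}^2\abs{Y_2}^2$ is integrable. So the Weyl function of $\mathsf H_j$ equals $m_{1/\zeta,j}(0)$ near the origin. By Vitali's theorem these functions converge near the origin. Since the generalized Herglotz functions form a normal family, they converge locally uniformly in the upper half-plane.

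De Branges' theorem now gives $\mathsf M_j\circ T_j^{-1}\to\mathsf M_\infty\circ T_\infty^{-1}$ locally uniformly. The upper left entries show that $T_j^{-1}\to T_\infty^{-1}$. These are increasing homeomorphisms of $[0,\infty)$, so $T_j\to T_\infty$, and hence $\mathsf M_j\to\mathsf M_\infty$ pointwise. The off-diagonal entries give weak convergence of $v_j$ in $L^2((-r,0),e^xdx)$, and the lower right entries give convergence of the norms. Thus $v_j\to v_\infty$ in $L^2(-r,0)$, and the lemma follows from $u_j'=u_j-2v_j$.
\end{proof}

\begin{theorem}[Convergence to the shock]\label{th:main}
Assume $b<\sigma<a$, where $\sigma=\frac32(a+b)$. Let $u$ be a dissipative solution of the CH equation \eqref{eq:CH} with arbitrary initial data $u_0\in H_{a,b}$. Then there is a characteristic $s(t)$ with the following properties.

(i) Every characteristic coincides with $s(t)$ after a finite time. The function $\dot s-\sigma$ belongs to $L^2(0,\infty)$ and tends to zero.

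(ii) We have $\sup_{t\ge0}\norm{u(t,s(t)+\dott)-\varphi}_{H^1(\Real)}<\infty$, and for every $r>0$,
\begin{equation*}
\lim_{t\to\infty}\norm{u(t,s(t)+\dott)-\varphi}_{H^1(-r,r)}=0 .
\end{equation*}

(iii) The energy lost up to time $t$ equals $\frac12(a-b)^3t+o(\sqrt t)$.
\end{theorem}

\begin{proof}
Part (\textit{i}) and the bound in (\textit{ii}) are contained in Theorem~\ref{th:merge}, Lemma~\ref{lem:limits}, and its reflection. Lemma~\ref{lem:limits} also applies to the dissipative solution $\varphi(x-\sigma t)$, and it shows that $m_\eps(0)=m_\eps^*$ for the profile $\varphi$ and large $\eps$. By Lemma~\ref{lem:cone}~(\textit{i}), the two solutions in Lemma~\ref{lem:ric} agree to the left of the shock curve for large $t$ and $\eps$. So Lemma~\ref{lem:inverse} applies to $u_j=u(t_j,s(t_j)+\dott)$ and $u_\infty=\varphi$, for every sequence $t_j\to\infty$. Together with its reflection this proves (\textit{ii}).

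By \eqref{eq:Edot} and Lemma~\ref{lem:limits},
\begin{equation*}
\D((0,t]\times(-\infty,\xi_1))=d^*t+O\Big(1+\int_{t_0}^t(\abs{\tilde U}+\abs{\tilde\alpha})\,dt'\Big)=d^*t+o(\sqrt t).
\end{equation*}
The labels in $[\xi_1,\xi_2]$ contribute a finite amount. Adding the reflected formula and multiplying by four, we get (\textit{iii}), because $2a(a-\sigma)^2-2b(\sigma-b)^2=\frac12(a-b)^3$.
\end{proof}

\begin{remark}
The function $u^\ell(t,x)=u(t/\ell,x/\ell)$ solves the CH equation with length scale $\ell$. Let $u^0$ be the entropy shock of $u_t+(\frac32u^2)_x=0$ that joins $a$ to $b$ across $x=\sigma t$. Theorem~\ref{th:main} gives $\norm{u^\ell(t)-u^0(t)}_{L^2(\Real)}^2\le C(\ell+\sqrt{\ell t})$. Thus, for these Riemann data, wave breaking alone produces the entropy solution as $\ell\to0$. For decaying data whose momentum has one sign, convergence to the entropy solution fails \cite{Gu}.
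\end{remark}

\section{Convergence in the energy norm}\label{sec:H1}

It remains to see whether energy can stay far away from the shock. We show that on the left it travels, on average, with speed at least $a/4$, whatever its amplitude. This rests on an elementary inequality.

\begin{lemma}\label{lem:poly}
Let $\abs p\le u$ and $w\ge\frac u2-1$, and put $\bar u=u-1$. Then
\begin{equation*}
\mathcal M(u,w,p):=\big(u+w-\tfrac7{12}\big)p^2+\tfrac34\bar u^2+w\bar u(2\bar u-1)+3w^2\ge0 .
\end{equation*}
The same holds for all $p$ if $\abs{\bar u}+\abs w\le\frac14$.
\end{lemma}

\begin{proof}
The sum of the last three terms is at least $\frac1{12}\bar u^2(9-(2\bar u-1)^2)$, which is nonnegative for $0\le u\le3$. This proves the second claim. For $u\ge3$ we have $w\ge0$, and each of the three terms is nonnegative. So we may assume $u+w<\frac7{12}$, which implies $u<2$. Replacing $p^2$ by $u^2$ and minimizing over $w$, we get
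\begin{align*}
12\mathcal M&\ge12u^3-7u^2+9\bar u^2-(3u^2-5u+3)^2\\
&=u\Big[\big(u-\tfrac35\big)^2\big(\tfrac{156}5-9u\big)+\tfrac8{125}(12-5u)\Big]\ge0 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Convergence on the whole line]\label{th:H1}
Assume $b/4<\sigma<a/4$, that is, $a>0>b$ and $\frac56<\abs b/a<\frac65$. Then every dissipative solution with initial data in $H_{a,b}$ satisfies
\begin{equation*}
\lim_{t\to\infty}\norm{u(t,s(t)+\dott)-\varphi}_{H^1(\Real)}=0 .
\end{equation*}
\end{theorem}

\begin{proof}
By reflection it suffices to treat $x<s(t)$, and after rescaling $u$ and $t$ we may take $a=1$. Put $\bar u=u-1$, $\bar P=P-1$, and
\begin{equation*}
\mathfrak e=\bar u^2+u_x^2,\qquad \mathfrak j=uu_x^2+2\bar u\bar P-\bar u^2 .
\end{equation*}
By Lemma~\ref{lem:limits}, the limit
\begin{equation*}
F=\lim_{t\to\infty}\int_{-\infty}^{s(t)}\mathfrak e\,dx-\norm{\varphi-1}^2_{H^1(-\infty,0)}
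\end{equation*}
exists. By Theorem~\ref{th:main} we have $F\ge0$, and we must show that $F=0$.

\emph{Step 1: The flux.} Let $w=\frac12e^{-\abs{\dott}}*\bar u$. Then $w_{xx}=w-\bar u$ and $\bar P_{xx}=\bar P-2\bar u-\bar u^2-\frac12u_x^2$. A direct computation gives
\begin{equation}\label{eq:flux}
\begin{gathered}
\mathfrak j-\tfrac14\mathfrak e=\mathcal M(u,w,u_x)+3\big(w_x-\tfrac13u_x\big)^2+B_x,\\
B=2(w\bar P_x-w_x\bar P)+(2\bar u-3w)w_x .
\end{gathered}
\end{equation}
By Lemma~\ref{lem:unif} and Theorem~\ref{th:main}, the functions $\bar u$, $w$, and $\bar P$ are bounded in $H^1(-\infty,s(t))$, so that $\norm B_{L^1(-\infty,s(t))}\le C$. Moreover, as $t\to\infty$, $B(t,s(t)-L)$ tends to the corresponding value for $\varphi$, and this value tends to zero as $L\to\infty$.

\emph{Step 2: The sign of $\mathcal M$.} Let $L\ge2$, $\delta=e^{-L/2}$, and $m=m_\eps$ with $\eps=\delta^2$. By Lemma~\ref{lem:cone} and Theorem~\ref{th:merge}, we have $0\le m\le v$ on $(-\infty,s(t))$ for large $t$. Since $u_x=u-2v$ and $m_x\ge-m$,
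\begin{equation*}
u(x)=e^{x-s}u(s)+2\int_x^se^{x-x'}v\,dx'\ge\big(1-e^{2(x-s)}\big)m(x)-Ce^{x-s}.
\end{equation*}
For $x\le s-L/2$ this gives $0\le m\le u+C\delta$, with $C$ independent of $L$. Integrating \eqref{eq:ric}, we then get $\int_{x-1}^x(v-m)^2dx'\le C\eps m(x)\le C\delta^2$. Now
\begin{equation*}
u_x\le u\qquad\text{and}\qquad -u_x\le u+2(v-m)+C\delta .
\end{equation*}
It follows that $u(x')\ge e^{-\abs{x-x'}}u(x)-C\delta$ for $x,x'\le s-L/2$, and hence $w\ge\frac u2-1-C\delta$ for $x\le s-L$.

On each unit interval in $(-\infty,s-L)$, the hypotheses of Lemma~\ref{lem:poly} thus hold up to errors of size $C\delta$ in $L^2$. As $u$ and $w$ are bounded, the negative part of $\mathcal M$ has integral at most $C\delta$ on such an interval. It vanishes where $\abs{\bar u}+\abs w\le\frac14$, and by the $H^1$ bounds this holds outside a bounded number of unit intervals. Consequently, for large $t$,
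\begin{equation}\label{eq:Mneg}
\int_{-\infty}^{s(t)-L}\mathcal M_-\,dx\le Ce^{-L/2}.
\end{equation}

\emph{Step 3: A weighted energy.} For $\ell>0$ put $\varrho=e^{(x-s(t)+L)/\ell}$ and
\begin{equation*}
\Psi(t)=\int_{-\infty}^{s(t)-L}(1-\varrho)\,\mathfrak e\,dx\ge0 .
\end{equation*}
We have $\mathfrak eq=4H-4V+q+((U-1)^2)_\xi$, and so \eqref{eq:laws} gives $(\mathfrak eq)_t+(\mathfrak j-u\mathfrak e)_\xi=-4\D\le0$. With \eqref{eq:flux} and \eqref{eq:Mneg} we obtain, for large $t$ and in the sense of measures,
\begin{align*}
\ell\dot\Psi&\le\int_{-\infty}^{s-L}\varrho\,(\dot s\,\mathfrak e-\mathfrak j)\,dx\\
&\le-\big(\tfrac14-\dot s\big)\Big(\int_{-\infty}^{s-L}\mathfrak e\,dx-\Psi\Big)+Ce^{-L/2}+\abs{B(t,s-L)}+\frac C\ell .
\end{align*}
Suppose that $F>0$, and let $c=\frac12(\frac14-\sigma)>0$. Choose first $L$, then $t_1$, and then $\ell$ so large that the following holds. For $t\ge t_1$ we have $\frac14-\dot s\ge c$ and $\int_{-\infty}^{s-L}\mathfrak e\,dx\ge\frac34F$, the last three terms above add up to at most $\frac18cF$, and $\Psi(t_1)<\frac12F$. Then $\ell\dot\Psi\le-\frac18cF$ as long as $\Psi\le\frac12F$, and hence for all $t\ge t_1$. This contradicts $\Psi\ge0$.
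\end{proof}

\end{document}
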